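# Gaussian conditioning for low-temperature spherical spin glasses: a short proof with an exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo and Subag proved the following for generic, strictly $k$-RSB spherical spin glasses. An event is unlikely for a Gibbs sample if it is exponentially unlikely for a fixed point when the Hamiltonian is conditioned on a chain of $k$ critical points. We give a short proof in which the pure state decomposition is replaced by one application of the Prékopa–Leindler inequality. The proof also gives an exponential rate, and it needs neither genericity nor continuity of the observable.

## 1. The result

### The model

Let $\xi(t)=\sum_{p\ge2}\gamma_p^2t^p$ be finite for some $t>1$, with $\gamma_p>0$ for some $p\ge3$. We rescale the usual Hamiltonian $H_N$ to the unit sphere:
$$h(x)=\frac{H_N(\sqrt N x)}{N}=\frac1{\sqrt N}\sum_{p}\gamma_p\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}.$$
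The $J$'s are independent standard Gaussians, so $\mathbb E\,h(x)h(y)=\xi(x\cdot y)/N$. We view $h$ as a random smooth function on a closed ball of radius at least $1$ on which the series converges.

Let $\mu$ be the uniform probability measure on the unit sphere. Put
$$Z_\beta=\int e^{\beta Nh}d\mu,\qquad dG=Z_\beta^{-1}e^{\beta Nh}d\mu .$$
Let $\mathbb Q=\mathbb E\,G$ be the joint law of $h$ and a sample $\sigma$ from $G$. Define
$$F(\beta)=\lim_N\tfrac1N\mathbb E\log Z_\beta,\qquad E_\star(q)=\lim_N\mathbb E\max_{|x|^2=q}h(x),\qquad R_\star(q)=2E_\star'(q).$$
Both $F$ and $E_\star$ are differentiable, since they are convex and, by (T1) and (T2) below, are minima of smooth functions.

For a probability measure $\nu$ with compact support in $[0,1)$, set
$$D(t)=\beta\int_t^1\nu([0,s])\,ds,\qquad \psi(t)=\xi(t)-\int_0^t\frac{t-s}{D(s)^2}\,ds\qquad(0\le t<1).$$
The *Parisi measure* is the unique $\nu$ supported on the maximizers of its own $\psi$. The model is *strictly $k$-RSB* at $\beta$ if this measure has support $0=q_0<q_1<\dots<q_k$ and $\psi$ has no other maximizer in $[0,q_k]$. We assume this throughout, with $k\ge1$, and write
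$$q_{k+1}=1,\qquad \Delta_m=q_{m+1}-q_m,\qquad E_i^*=E_\star(q_i),\qquad R_i^*=R_\star(q_i).$$

### Chains

A *chain* of length $m\le k$ is a tuple $x=(x_1,\dots,x_m)$ with $x_i\cdot x_j=q_{\min(i,j)}$. Put $x_0=0$, and let $P_i$ be the orthogonal projection onto $\{x_1,\dots,x_i\}^\perp$. The chain is *critical with data* $z=(E_i,R_i)_{i\le m}$ if
$$h(x_i)=E_i,\qquad P_{i-1}\nabla h(x_i)=R_i\,(x_i-x_{i-1})\qquad(1\le i\le m).\tag{1}$$
Let $\mathbb P_{x,z}$ be the law of $h$ conditioned on (1). Conditioning on linear constraints always means Gaussian regression. For $m=0$ there is one chain, $E_0=0$, and $\mathbb P_{x,z}=\mathbb P$.

Let $V_m(\varepsilon)$ be the set of data with $|E_i-E_i^*|<\varepsilon$ and $|R_i-R_i^*|<\varepsilon$ for all $i\le m$. Let $\mathcal C_m(\varepsilon)$ be the random set of critical chains with data in $V_m(\varepsilon)$. The *band* of a chain of length $k$ is
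$$B(x,\varepsilon)=\{\sigma:\ |\sigma|=1,\ |\sigma\cdot x_i-q_i|\le\varepsilon\text{ for all }i\le k\}.$$

If $\xi$ is a monomial of degree $p$, then $R_1=pE_1/q_1$ identically. In that case we consider only data in this subspace, and "almost every" refers to Lebesgue measure on it.

A function of some points and of $h$ is *invariant* if it is unchanged when an orthogonal map $O$ is applied to the points and $h$ is replaced by $h\circ O^{-1}$.

**Theorem 1.** *Let $\xi$ be strictly $k$-RSB at $\beta$. Let $f_N(\sigma,h)$ be measurable and invariant, let $A\subset\mathbb R$ be Borel, and fix a chain $x$ of length $k$ for each $N$. Suppose there are $a,\varepsilon_0>0$ such that, for all large $N$,*
$$\mathbb P_{x,z}\big(f_N(\sigma,h)\in A\ \big|\ h(\sigma)=E\big)\le e^{-aN}\tag{2}$$
*for almost every $(\sigma,z,E)$ with $\sigma\in B(x,\varepsilon_0)$, $z\in V_k(\varepsilon_0)$ and $|E-F'(\beta)|<\varepsilon_0$. Then*
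$$\limsup_{N\to\infty}\frac1N\log\mathbb E\,G\big(f_N(\sigma,h)\in A\big)<0.$$

### Previous work and what is new

Hypothesis (2) is the essential supremum condition in the main theorem of Dembo and Subag [DS, Theorem 1.4], in our scaling. They assume in addition that $\xi$ is generic and that $f_N$ is continuous along finite-dimensional perturbations of $h$. They conclude that $\mathbb E\,G(f_N\in A)\to0$.

Theorem 1 contains their theorem and gives the exponential rate discussed in [DS, Remark 1.6]. It also covers the pure $p$-spin models at every $\beta$ where they are strictly 1-RSB, whereas [DS, Theorem 1.8] requires $\beta$ large.

The proof in [DS] is the only earlier one I know of. It starts from the pure state decomposition of Talagrand [Ta2] and Jagannath [J], with Panchenko's ultrametricity [P]. It uses Subag's TAP theory [S2] and two results of Huang and Sellke [HS] to move the tree of pure states onto critical points. It then develops a multi-level Kac–Rice formula, which requires regularizing sums over critical points to make them continuous.

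We use none of these results. Our inputs are the Parisi formulas, which [DS] also uses and which identify the constants in the statement, and standard Gaussian tools. The proof has three steps.

1. The ordinary Kac–Rice formula shows that an event which is exponentially unlikely under $\mathbb P_{x,z}$ occurs for no chain in $\mathcal C_m(\varepsilon)$ (Section 5).
2. Every chain with nearly maximal energies is close to a critical chain (Section 6).
3. A greedy choice gives *one* chain whose band has Gibbs mass $e^{-o(N)}$. Seen from a Gibbs sample, the disorder is strongly log-concave (Section 3). This upgrades the mass $e^{-o(N)}$ of one band to mass $1-e^{-cN}$ for the union of the bands (Section 7).

Step 3 is the main new point. Several ingredients have precedents, although we prove them here. Pinning a Gibbs sample by symmetry to get a log-concave law is used for free energy fluctuations in [Q, Section 5]. Deriving concentration from Prékopa–Leindler goes back to Maurey [M]. The band models of Section 4 are Subag's [S1, S2]. The cancellation in Section 5 and the method of Lemma 6 are due to Huang and Sellke [HS]. Trapping a local maximum behind a barrier appears in [S1, DS]. The final first-moment bound is the planting argument of [AC].

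## 2. Standard tools

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-bN}$ for some $b>0$ and all large $N$. Constants in $O(\cdot)$ do not depend on $N$ or on the small parameter displayed.

A *mixture* is a power series $\eta$ with nonnegative coefficients and $\eta(0)=0$, convergent beyond the squared radius under consideration. The *model $\eta$* is the centered Gaussian field with covariance $\eta(x\cdot y)/N$ on a space of dimension $N-O(1)$. The bounded loss of dimension does not affect the limits below.

**(T1) Parisi formula** ([Ta1], including Proposition 2.1 there, and [C]). For any mixture $\xi$ without linear term, writing $\hat q=\max\operatorname{supp}\nu$,
$$F(\beta)=\min_\nu\Big\{\frac\beta2\int_0^1\xi''D+\frac\beta2\int_0^{\hat q}\frac1D+\frac12\log(1-\hat q)\Big\}.$$
The unique minimizer is the Parisi measure as defined above.

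**(T2) Parisi formula at zero temperature** ([CS, Theorems 1 and 2], rescaled; see also [JT]). Let $\eta$ be a mixture, possibly with a linear term, which acts as an external field. The expected maximum of the model $\eta$ on $\{|x|^2=q\}$ converges to
$$\mathrm{GS}(\eta,q)=\min_\phi\frac12\Big\{\eta'(q)\phi(q)-\int_0^q\eta'\phi'+\int_0^q\frac1\phi\Big\}.$$
The minimum is over continuous, positive, concave, nonincreasing $\phi$ on $[0,q]$. If $\eta'(0)=0$, the functional equals $\frac12\int_0^q(\eta''\phi+1/\phi)$.

Put $\chi(t)=\eta(t)-\int_0^t(t-s)\phi(s)^{-2}ds$. Then $\phi$ is a minimizer if $\chi\le0$, $\chi(q)=\chi'(q)=0$, and $\chi=0$ on the support of $\phi''$.

**(T3) Gaussian bounds.** Let $X$ be a continuous Gaussian field on a sphere with variance $O(1/N)$. Then $\max X$ and $\frac1N\log\int e^{\beta NX}$ are within any fixed $t>0$ of their means w.o.p. The rate depends only on $t$, $\beta$ and the variance bound.

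Also, there is $K=K(\xi)$ such that w.o.p. $|\nabla h|\le K$ and $\|\nabla^2h\|_{\rm op}\le K$ on the unit ball [BSZ, Corollary C.2].

**(T4) Kac–Rice formula.** Let $X$ be a smooth Gaussian field on a closed ball. Let $S$ be a sphere in the ball such that the tangential gradient $\nabla_SX(y)$ has a nondegenerate density $p_y$ for each $y\in S$. Then almost surely all critical points of $X$ on $S$ are nondegenerate, and for Borel $w\ge0$,
$$\mathbb E\sum_{y:\,\nabla_SX(y)=0}w(y,X)=\int_Sp_y(0)\,\mathbb E\big[\,|\det\nabla_S^2X(y)|\,w(y,X)\ \big|\ \nabla_SX(y)=0\big]\,dy .$$
For bounded continuous $w$ this is [AW, Theorems 6.2 and 6.4, Proposition 6.5], applied in charts. Each side is the integral of $w$ against a finite measure on pairs $(y,X)$. The two measures are therefore equal, which gives the formula for Borel $w$.

## 3. Concentration around a Gibbs sample

**Lemma 2.** *Let $\Gamma(\sigma,h)$ be invariant and satisfy $|\Gamma(\sigma,h)-\Gamma(\sigma,\tilde h)|\le\sup_{|x|\le1}|h(x)-\tilde h(x)|$. Then for all $s\in\mathbb R$ and $t>0$,*
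$$\mathbb Q(\Gamma<s)\;\mathbb Q(\Gamma>s+t)\le e^{-Nt^2/(4\xi(1))}.$$

*Proof.* Suppose first that $\xi$ is a polynomial, so that $h=h_J$ is linear in a finite-dimensional Gaussian vector $J$. For a Borel set $I$,
$$\mathbb Q(\Gamma\in I)=\int\mathbb E\big[\mathbf 1\{\Gamma(\sigma,h)\in I\}\,e^{\beta Nh(\sigma)}/Z_\beta\big]\,d\mu(\sigma).$$
By invariance the integrand does not depend on $\sigma$. We may therefore fix $\sigma$ and give $J$ the probability density
$$\rho(J)\propto\exp\big(-\tfrac12|J|^2+\beta Nh_J(\sigma)-\log Z_\beta(J)\big).$$
The middle term is linear in $J$, and $\log Z_\beta$ is convex in $J$. Hence
$$\rho\big(\tfrac{J+J'}2\big)\ge e^{|J-J'|^2/8}\sqrt{\rho(J)\rho(J')}.$$
By Cauchy–Schwarz, $|h_J-h_{J'}|\le\sqrt{\xi(1)/N}\,|J-J'|$ on the unit ball. So the sets $\{\Gamma<s\}$ and $\{\Gamma>s+t\}$ are at squared distance at least $Nt^2/\xi(1)$.

The Prékopa–Leindler inequality says that if nonnegative functions satisfy $g_0(\frac{J+J'}2)^2\ge g_1(J)g_2(J')$ for all $J,J'$, then $(\int g_0)^2\ge\int g_1\int g_2$. The claim follows on taking
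$$g_0=e^{-Nt^2/(8\xi(1))}\rho,\qquad g_1=\rho\,\mathbf 1\{\Gamma<s\},\qquad g_2=\rho\,\mathbf 1\{\Gamma>s+t\}.$$

For general $\xi$, truncate the series for $h$. For fixed $N$ the truncations almost surely converge uniformly on the unit ball. Both events are defined by strict inequalities, so Fatou's lemma passes the bound to the limit. ∎

## 4. The model seen from a chain

For a chain $x$ of length $m\le k$, write $x^\perp=\{x_1,\dots,x_m\}^\perp$ and
$$S(x)=\{x_m+y:\ y\in x^\perp,\ |y|^2=\Delta_m\},\qquad \xi_m(t)=\xi(q_m+t)-\xi(q_m)-\xi'(q_m)t .$$
For $m<k$, the sphere $S(x)$ consists of the points that extend the chain. For $m=k$ it is $B(x,0)$.

If $|v|^2=q_{m+1}$ and $|v\cdot x_i-q_i|\le\varepsilon$ for all $i\le m$, then the projection of $v$ onto the span of $x$ is within $O(\varepsilon)$ of $x_m$. So for small $\varepsilon$,
$$\pi(v):=x_m+\sqrt{\Delta_m}\,\frac{P_mv}{|P_mv|}\in S(x)\quad\text{satisfies}\quad|\pi(v)-v|=O(\varepsilon).\tag{3}$$

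**Lemma 3.** *Under $\mathbb P_{x,z}$:*

*(a) The field $y\mapsto h(x_m+y)-E_m$ on $x^\perp$ is the model $\xi_m$.*

*(b) For $|\sigma|=1$, the mean of $h(\sigma)$ and $N$ times its variance are continuous functions of $z$ and $(\sigma\cdot x_i)_{i\le m}$ that do not depend on $N$.*

*Proof.* Rotate so that $x$ spans the first $m$ coordinate axes. Sort the terms of $h$ according to whether none, one, or at least two of their indices exceed $m$. For $v$ in the span and $y\in x^\perp$ this gives
$$h(v+y)=h_0(v)+h_1(v)\cdot y+h_2(v,y).$$
The field $h_0$, the coordinates of $h_1$, and $h_2$ involve disjoint sets of $J$'s, so they are independent. Their covariances, multiplied by $N$, are respectively
$$\xi(v\cdot v'),\qquad \xi'(v\cdot v'),\qquad \xi(v\cdot v'+y\cdot y')-\xi(v\cdot v')-\xi'(v\cdot v')\,y\cdot y'.$$
The constraints (1) do not involve $h_2$. They consist of $h_1(x_i)=0$ for $i\le m$ and a fixed finite list of linear constraints on $h_0$. The latter have right sides linear in $z$ and include $h_0(x_m)=E_m$. This gives (a). Part (b) follows by applying the regression formulas to $h_0$ and to each coordinate of $h_1$, with $|y|^2=1-|v|^2$. ∎

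From now on $D$ and $\psi$ belong to the Parisi measure. Put
$$U(q)=\frac12\int_0^q\Big(\xi''D+\frac1D\Big),\qquad F_0=\beta E_k^*+\tfrac12\beta^2\xi_k(\Delta_k).$$

**Lemma 4.** *(a) $\mathrm{GS}(\xi_i,q_j-q_i)=U(q_j)-U(q_i)$ for $0\le i<j\le k$.*

*(b) $E_\star\le U$ on $(0,1)$. Moreover $E_i^*=U(q_i)$ and $R_i^*=2U'(q_i)$ for $1\le i\le k$.*

*(c) The model $\xi_k$ on the sphere of squared radius $\Delta_k$ has limiting free energy $\frac12\beta^2\xi_k(\Delta_k)$.*

*(d) $F(\beta)=F_0+\frac12\log(1-q_k)$.*

*Proof.* Each $q_i$, $i\le k$, maximizes $\psi$, and $\psi(0)=\psi'(0)=0$. So $\psi\le0$ and $\psi(q_i)=\psi'(q_i)=0$. Comparing second derivatives gives
$$\psi(q_i+t)=\xi_i(t)-\int_0^t\frac{t-s}{D(q_i+s)^2}\,ds.\tag{4}$$
Thus $\phi=D(q_i+\cdot)$ meets the optimality condition in (T2), which proves (a).

Taking $\phi=D$ in (T2) gives $E_\star\le U$. By (a) with $i=0$, the two functions agree at $q_1,\dots,q_k$, and so do their derivatives. This proves (b).

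For the mixture $\xi_k(\Delta_k\,\cdot)$ and the measure $\delta_0$, the function playing the role of $\psi$ is $\psi(q_k+\Delta_kt)\le0$, by (4). So $\delta_0$ is its Parisi measure, and (T1) gives (c).

Finally, (d) is (T1) with the first integral split at $q_k$, since $D(t)=\beta(1-t)$ on $[q_k,1]$. ∎

### One step of a chain

Fix $m<k$ and rescale $[q_m,q_{m+1}]$ to $[0,1]$:
$$\zeta(t)=\xi_m(\Delta_mt),\qquad \phi(t)=\frac{D(q_m+\Delta_mt)}{\Delta_m}=c+u(1-t),\qquad \ell=\phi(0)=c+u.$$
Here $c>0$ and $u=\beta\nu([0,q_m])>0$. By (4),
$$\chi(t):=\psi(q_m+\Delta_mt)=\zeta(t)-\frac1u\Big(\int_0^t\frac1\phi-\frac t\ell\Big).\tag{5}$$
Strictness says that $\chi<0$ on $(0,1)$. The relations $\chi'(1)=0$, $\chi''(1)\le0$ and $\chi(1)=0$ give
$$\zeta'(1)=\frac1{c\ell},\qquad c^2\zeta''(1)\le1,\qquad \int_0^1\frac1\phi=u\zeta(1)+c\zeta'(1)=\int_0^1\zeta''\phi.\tag{6}$$
Put $\bar E=E_{m+1}^*-E_m^*$ and $\bar R=\Delta_mR_{m+1}^*$. By Lemma 4(b) and (6),
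$$\bar E=\int_0^1\frac1\phi=\frac1u\log\frac\ell c,\qquad \bar R=c\zeta''(1)+\frac1c,\tag{7}$$
and
$$\binom{\bar E}{\bar R}=\Sigma\binom uc,\qquad\text{where }\ \Sigma=\begin{pmatrix}\zeta(1)&\zeta'(1)\\ \zeta'(1)&\zeta'(1)+\zeta''(1)\end{pmatrix}.\tag{8}$$

Let $x$ have length $m$. Under $\mathbb P_{x,z}$, the field $g(y)=h(x_m+\sqrt{\Delta_m}\,y)-E_m$ on $x^\perp$ is the model $\zeta$. Differentiating its covariance at a unit vector $y$ shows that the following three objects are independent.

- The pair $\Lambda(y)=(g(y),\,y\cdot\nabla g(y))$ has law $\mathcal N(0,\Sigma/N)$.
- The tangential gradient has law $\mathcal N(0,\zeta'(1)I/N)$.
- The tangential block of the Euclidean Hessian is $\sqrt{\zeta''(1)}\,W$, where $W$ is a GOE matrix with $\mathbb EW_{ij}^2=(1+\delta_{ij})/N$.

The spherical Hessian is $M=\sqrt{\zeta''(1)}\,W-(y\cdot\nabla g(y))I$.

The extension of $x$ by $x_{m+1}=x_m+\sqrt{\Delta_m}\,y$ is critical exactly when $y$ is a critical point of $g$ on the unit sphere. In that case $\Lambda(y)=(E_{m+1}-E_m,\Delta_mR_{m+1})$, so
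$$\text{data in }V_{m+1}(\varepsilon)\quad\Longrightarrow\quad\Lambda(y)=(\bar E,\bar R)+O(\varepsilon).\tag{9}$$
The matrix $\Sigma$ is singular only when $\zeta$ is a monomial, that is, when $m=0$ and $\xi$ is a monomial. With our convention for that case, the law of the new data is always absolutely continuous.

## 5. From one conditioned chain to all critical chains

**Proposition 5.** *Let $m\le k$, and let $w=w_N(x,h)\in[0,\infty]$ be an invariant Borel function of a chain of length $m$ and of $h$. Suppose there are $a,\varepsilon_0>0$ such that, for large $N$,*
$$\mathbb E_{x,z}\,w(x,h)\le e^{-aN}\quad\text{for almost every }z\in V_m(\varepsilon_0).$$
*Then there is $b>0$ such that, for all small $\varepsilon>0$, w.o.p.*
$$\sum_{x\in\mathcal C_m(\varepsilon)}w(x,h)\le e^{-bN}.$$
*In particular, if $w$ is the indicator of a property, then w.o.p. no chain in $\mathcal C_m(\varepsilon)$ has that property.*

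*Proof.* For $m=0$ this is Markov's inequality. Assume the statement for $m$, and let $w$ be defined on chains of length $m+1$. We may assume $w\le1$, because a sum of terms $\min(w,1)$ that is less than $1$ equals the sum of the terms $w$.

Fix $\varepsilon\le\varepsilon_0$. For a chain $x$ of length $m$, let $\bar w(x,h)$ be the sum of $w((x,x_{m+1}),h)$ over the critical points $x_{m+1}$ of $h$ on $S(x)$ with $|E_{m+1}-E_{m+1}^*|<\varepsilon$ and $|R_{m+1}-R_{m+1}^*|<\varepsilon$. If $h$ has a degenerate critical point on $S(x)$, which is a $\mathbb P_{x,z}$-null event, set $\bar w=\infty$ instead. Otherwise the critical points are finite in number and move continuously with $(x,h)$, so $\bar w$ is Borel. It is invariant, and for $\varepsilon'\le\varepsilon$,
$$\sum_{\mathcal C_{m+1}(\varepsilon')}w\le\sum_{\mathcal C_m(\varepsilon')}\bar w .$$
It therefore suffices to show that $\bar w$ satisfies the hypothesis when $\varepsilon$ is small.

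Let $z\in V_m(\varepsilon)$ and $n=N-m-1$. By (T4) and invariance,
$$\mathbb E_{x,z}\bar w=|\mathbb S^{n}|\Big(\frac N{2\pi\zeta'(1)}\Big)^{n/2}\int\mathbb E_{x',z'}\big[\,|\det M|\,w(x',h)\big]\;\mathbb P(\Lambda\in d\lambda).\tag{10}$$
Here $|\mathbb S^n|$ is the area of the unit $n$-sphere, $x'$ is any extension of $x$, and $z'$ extends $z$ by the data corresponding to $\lambda$. The integral is over those $\lambda$ with $z'\in V_{m+1}(\varepsilon)$.

By Cauchy–Schwarz and Fubini, for almost every $z$ the integrand is almost everywhere at most $e^{-aN/2}(\mathbb E_{x',z'}\det M^2)^{1/2}$. We now bound $\frac1N\log$ of the three remaining factors, uniformly in the data, as $N\to\infty$ and then $\varepsilon\to0$.

*The prefactor.* By Stirling's formula and (6), its exponent is
$$\tfrac12-\tfrac12\log\zeta'(1)=\tfrac12+\tfrac12\log(c\ell).\tag{11}$$

*The probability of the domain of integration.* By (8), the centered Gaussian variable $(u,c)\cdot\Lambda$ has variance $(u\bar E+c\bar R)/N$. By (9), it is at least $u\bar E+c\bar R-O(\varepsilon)$ on the domain. By (7), the exponent is at most
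$$-\tfrac12(u\bar E+c\bar R)=-\tfrac12\log(\ell/c)-\tfrac12c^2\zeta''(1)-\tfrac12.\tag{12}$$

*The determinant.* For $\tau>0$ we have $\det M^2\le e^T$, where $T=\operatorname{tr}\log(M^2+\tau^2I)$. By the Hoffman–Wielandt inequality, $T$ is an $O(1/\tau)$-Lipschitz function of the standard Gaussians defining $W$. Gaussian concentration gives $\log\mathbb Ee^T\le\mathbb ET+O(\tau^{-2})$. By (9) and Wigner's theorem,
$$\frac{\mathbb ET}N\le\int\log\Big(\big(\bar R-\sqrt{\zeta''(1)}\,t\big)^2+\tau^2\Big)\,\mathrm{sc}(dt)+O(\varepsilon/\tau)+o(1),$$
where $\mathrm{sc}$ is the semicircle law on $[-2,2]$. Let $\tau\to0$ last.

Put $\alpha=c\sqrt{\zeta''(1)}$. By (6) and (7), $\alpha\le1$ and $c\big(\bar R-\sqrt{\zeta''(1)}\,t\big)=1+\alpha^2-\alpha t$. We use the classical formula
$$\int\log(1+\alpha^2-\alpha t)\,\mathrm{sc}(dt)=\alpha^2/2\qquad(0\le\alpha\le1).$$
It shows that the exponent of $(\mathbb E\det M^2)^{1/2}$ is at most
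$$\tfrac12c^2\zeta''(1)-\log c.\tag{13}$$

The quantities (11), (12) and (13) add up to $0$. So for small $\varepsilon$ and large $N$, we have $\mathbb E_{x,z}\bar w\le e^{-aN/4}$ for almost every $z\in V_m(\varepsilon)$. ∎

## 6. High chains are close to critical chains

The next lemma is the only place where strictness is used.

**Lemma 6 (barrier).** *Let $m<k$ and $s\in(0,1)$. There are $\theta,\varepsilon>0$ such that w.o.p., for every $x\in\mathcal C_{m+1}(\varepsilon)$, we have $h<E_{m+1}^*-\theta$ on the ring*
$$\{v\in S(x_1,\dots,x_m):\ (v-x_m)\cdot(x_{m+1}-x_m)=s\Delta_m\}.$$

*Proof.* We work under $\mathbb P_{x,z}$ with $z\in V_{m+1}(\varepsilon)$. Then $g$ is the model $\zeta$ conditioned to have a critical point at a given unit vector $y_0$, with a given value $\Lambda(y_0)=(\bar E,\bar R)+O(\varepsilon)$. The ring consists of the points $sy_0+y$ with $y\perp y_0$ and $|y|^2=1-s^2$.

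Before this conditioning, $g(sy_0+y)$ has covariance $(\zeta(s),s\zeta'(s))/N$ with $\Lambda(y_0)$, and covariance $\zeta'(s)y/N$ with the tangential gradient at $y_0$. By (8), its conditional mean is the constant
$$u\zeta(s)+cs\zeta'(s)+O(\varepsilon).$$
Its conditional covariance is $\eta(y\cdot y')/N$ plus a constant, where
$$\eta(t)=\zeta(s^2+t)-\zeta(s^2)-\kappa t,\qquad \kappa=\frac{\zeta'(s)^2}{\zeta'(1)}=c\ell\,\zeta'(s)^2 .$$
This $\eta$ is a mixture, since $\zeta'(s)^2\le\zeta'(s^2)\zeta'(1)$ by Cauchy–Schwarz. The constant in the covariance does not affect the increments of the field, so it does not affect the expected maximum.

Apply (T2) with the test function $t\mapsto\phi(\max(s,s^2+t))$. Using (6) and (7),
$$\begin{aligned}2\,\mathrm{GS}(\eta,1-s^2)&\le c(\zeta'(1)-\kappa)+u\int_s^1(\zeta'-\kappa)+\frac{s-s^2}{\phi(s)}+\int_s^1\frac1\phi\\&=2\bar E-u\zeta(s)-\kappa\phi(s)+\frac{s-s^2}{\phi(s)}-\int_0^s\frac1\phi .\end{aligned}$$
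Completing the square in $\zeta'(s)$ gives
$$2cs\zeta'(s)-\kappa\phi(s)\le\frac{cs^2}{\ell\phi(s)}=\frac s\ell-\frac{s-s^2}{\phi(s)} .$$
Combining the last two displays with (5),
$$u\zeta(s)+cs\zeta'(s)+\mathrm{GS}(\eta,1-s^2)\le\bar E+\frac12\Big(u\zeta(s)+\frac s\ell-\int_0^s\frac1\phi\Big)=\bar E+\frac u2\chi(s).$$
So the expected maximum of $h$ on the ring is at most $E_{m+1}^*+\frac u2\chi(s)+O(\varepsilon)+o(1)$.

Take $\theta=-u\chi(s)/4>0$ and $\varepsilon$ small. By (T3), the barrier fails with exponentially small $\mathbb P_{x,z}$-probability, uniformly in $z$. Now apply Proposition 5. ∎

Call a chain $y$ *$\delta$-high* if $h(y_i)\ge E_i^*-\delta$ for all $i$.

**Lemma 7.** *Let $m\le k$ and $\varepsilon>0$.*

*(a) There is $\delta>0$ such that w.o.p., for every $\delta$-high chain $y$ of length $m$, some $x\in\mathcal C_m(\varepsilon)$ satisfies $|x_i-y_i|\le\varepsilon$ for all $i$.*

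*(b) W.o.p., $\mathcal C_m(\varepsilon)\ne\varnothing$.*

*Proof.* Both statements are trivial for $m=0$. Assume them for some $m<k$ and every $\varepsilon$. We prove them for $m+1$, with $\varepsilon<1$.

*The energy determines the radial derivative.* Put $q(t)=q_m+(1+t)^2\Delta_m$ and fix a small $\tau>0$. By Lemma 4(b) and (T3), w.o.p. $h\le U(q(t))+\tau^2$ on the three spheres of squared radius $q(t)$, $t\in\{0,\pm\tau\}$.

Let $x$ be any chain of length $m$, and let $v\in S(x)$ satisfy $h(v)\ge E_{m+1}^*-\tau^2$. Put $R=(v-x_m)\cdot\nabla h(v)/\Delta_m$. The point $v+t(v-x_m)$ has squared norm $q(t)$. Since $U'$ is locally Lipschitz, Taylor's formula gives, for $t=\pm\tau$,
$$E_{m+1}^*-\tau^2+t\Delta_mR-K\tau^2\le U(q(t))+\tau^2=E_{m+1}^*+t\Delta_mR_{m+1}^*+O(\tau^2).$$
Hence w.o.p., for all such $x$ and $v$,
$$|h(v)-E_{m+1}^*|\le\tau^2,\qquad|R-R_{m+1}^*|=O(\tau).\tag{14}$$

*Proof of (a).* Apply Lemma 6 with $s=1-\varepsilon^2/8$ to get $\theta$ and $\varepsilon_1\le\varepsilon$. Choose $\tau$ so that $\tau^2\le\theta$ and both bounds in (14) are less than $\varepsilon_1$. Next take $\varepsilon_2\le\varepsilon_1$ small. Finally take $\delta\le\varepsilon_2$ for which the induction hypothesis (a) holds with $\varepsilon_2$. We work on the intersection of the corresponding events.

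Let $y$ be a $\delta$-high chain of length $m+1$. Some $x\in\mathcal C_m(\varepsilon_2)$ is within $\varepsilon_2$ of $(y_1,\dots,y_m)$. By (3) and the gradient bound, if $\varepsilon_2$ is small enough, the point $v=\pi(y_{m+1})\in S(x)$ satisfies
$$|v-y_{m+1}|\le\varepsilon/2,\qquad h(v)>E_{m+1}^*-\tau^2 .$$
Let $\mathcal K$ be the connected component of $v$ in the compact set $S(x)\cap\{h\ge E_{m+1}^*-\tau^2\}$, and let $x_{m+1}$ maximize $h$ on $\mathcal K$. Since $h(x_{m+1})>E_{m+1}^*-\tau^2$, a neighborhood of $x_{m+1}$ in $S(x)$ lies in $\mathcal K$. So $x_{m+1}$ is a local maximum of $h$ on $S(x)$, and (14) gives $(x,x_{m+1})\in\mathcal C_{m+1}(\varepsilon_1)$.

By Lemma 6, $\mathcal K$ misses the ring around $x_{m+1}$. Being connected, it lies in the cap bounded by that ring. Hence $|v-x_{m+1}|^2\le2(1-s)=\varepsilon^2/4$, and $|y_{m+1}-x_{m+1}|\le\varepsilon$.

*Proof of (b).* Take $\delta$ from (a) at level $m+1$. By Lemmas 3(a) and 4(a) and by (T3), the event $\max_{S(x)}h<E_{m+1}^*-\delta$ has exponentially small $\mathbb P_{x,z}$-probability, uniformly in $z\in V_m(\delta/2)$. By Proposition 5 and the induction hypothesis (b), w.o.p. some $x\in\mathcal C_m(\delta/2)$ extends to a $\delta$-high chain of length $m+1$. Now apply (a). ∎

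## 7. Proof of the theorem

Let $x$ be a chain of length $k$. Under $\mu$, the projection $v$ of $\sigma$ onto the span of $x$ has density $e^{o(N)}(1-|v|^2)^{(N-k-2)/2}$. The point $\pi(\sigma)$ is independent of $v$ and uniform on $S(x)$. In particular, for small fixed $\tau$ and large $N$,
$$\tfrac1N\log\mu(B(x,\tau))=\tfrac12\log(1-q_k)+O(\tau).\tag{15}$$

**Proposition 8 (covering).** *For every $\varepsilon>0$, the $\mathbb Q$-probability that $\sigma\notin\bigcup_{x\in\mathcal C_k(\varepsilon)}B(x,\varepsilon)$ is exponentially small.*

*Proof.* Take $\delta$ from Lemma 7(a), applied with $m=k$ and $\varepsilon/2$. Define
$$\Gamma(\sigma,h)=\max_{y:\ \sigma\in B(y,\varepsilon/2)}\ \min_{1\le i\le k}\big(h(y_i)-E_i^*\big),$$
where $y$ ranges over chains of length $k$. This function satisfies the hypotheses of Lemma 2.

On the event of Lemma 7(a), $\Gamma\ge-\delta$ implies that $\sigma\in B(x,\varepsilon)$ for some $x\in\mathcal C_k(\varepsilon)$. So we must show that $\mathbb Q(\Gamma<-\delta)$ is exponentially small. By Lemma 2, it suffices to prove
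$$\mathbb Q(\Gamma>-\delta/2)\ge e^{-o(N)}.\tag{16}$$

Fix a small $\tau<\min(\varepsilon,\delta)/2$, and let $\mu_x$ be the uniform probability measure on $S(x)$. By Lemmas 3(a) and 4(c) and by (T3), the bound
$$\frac1N\log\int_{S(x)}e^{\beta Nh}\,d\mu_x\ge F_0-(\beta+1)\tau$$
fails with exponentially small $\mathbb P_{x,z}$-probability, uniformly in $z\in V_k(\tau)$. By Proposition 5 and Lemma 7(b), w.o.p. it holds for some $x\in\mathcal C_k(\tau)$.

By (3) and the gradient bound, $h(\sigma)=h(\pi(\sigma))+O(\tau)$ on $B(x,\tau)$. With (15) and Lemma 4(d), this gives
$$\int_{B(x,\tau)}e^{\beta Nh}\,d\mu\ge e^{N(F(\beta)-O(\tau))}.$$
Also $Z_\beta\le e^{N(F(\beta)+\tau)}$ w.o.p., so $G(B(x,\tau))\ge e^{-O(\tau)N}$. Every $\sigma\in B(x,\tau)$ has $\Gamma(\sigma,h)>-\tau>-\delta/2$. Taking expectations and letting $\tau\to0$ proves (16). ∎

*Proof of Theorem 1.* For $\lambda>0$, Markov's inequality gives
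$$G\big(\pm(h(\sigma)-F'(\beta))\ge\varepsilon_0\big)\le e^{-\lambda N(\varepsilon_0\pm F'(\beta))}\,Z_{\beta\pm\lambda}/Z_\beta .$$
For small $\lambda$ the right side is w.o.p. exponentially small, by (T3) and the differentiability of $F$. Hence
$$\mathbb Q\big(|h(\sigma)-F'(\beta)|\ge\varepsilon_0\big)\ \text{ is exponentially small.}\tag{17}$$

For $\varepsilon_1\le\varepsilon_0$ define the invariant weight
$$w(x,h)=e^{-NF(\beta)}\int_{B(x,\varepsilon_1)}\mathbf 1\big\{f_N(\sigma,h)\in A,\ |h(\sigma)-F'(\beta)|<\varepsilon_0\big\}\,e^{\beta Nh(\sigma)}\,d\mu(\sigma).$$
By Lemma 3, as $\varepsilon_1\to0$, the $\mathbb P_{x,z}$-mean of $h(\sigma)$ tends to $E_k^*$, and $N$ times its variance tends to $\xi_k(\Delta_k)>0$. This holds uniformly in $N$, $z\in V_k(\varepsilon_1)$ and $\sigma\in B(x,\varepsilon_1)$. In particular $h(\sigma)$ has a density, and $\frac1N\log\mathbb E_{x,z}e^{\beta Nh(\sigma)}$ tends uniformly to $F_0$.

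Condition on $h(\sigma)$ and use (2), then (15) and Lemma 4(d). For small $\varepsilon_1$, large $N$ and almost every $z\in V_k(\varepsilon_1)$, we get
$$\mathbb E_{x,z}\,w\le e^{-aN}\,e^{-NF(\beta)}\int_{B(x,\varepsilon_1)}\mathbb E_{x,z}\,e^{\beta Nh(\sigma)}\,d\mu(\sigma)\le e^{-aN/2}.$$

Proposition 5 now gives $b>0$ and $\varepsilon\le\varepsilon_1$ such that w.o.p. $\sum_{x\in\mathcal C_k(\varepsilon)}w(x,h)\le e^{-bN}$. By (T3), w.o.p. $Z_\beta\ge e^{N(F(\beta)-b/2)}$. Therefore w.o.p.
$$G\Big(f_N(\sigma,h)\in A,\ \ |h(\sigma)-F'(\beta)|<\varepsilon_0,\ \ \sigma\in\bigcup_{x\in\mathcal C_k(\varepsilon)}B(x,\varepsilon)\Big)\le e^{-bN/2}.$$
Take expectations and add the bounds from (17) and Proposition 8. ∎

**Remark.** The last argument is unchanged if the invariant observable $f_N(\sigma,x,h)$ also depends on the chain, as in [DS, Corollary A.1]. For small $\varepsilon$, it is then exponentially unlikely under $\mathbb Q$ that some $x\in\mathcal C_k(\varepsilon)$ has both $\sigma\in B(x,\varepsilon)$ and $f_N(\sigma,x,h)\in A$.

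## References

[AC] D. Achlioptas and A. Coja-Oghlan, *Algorithmic barriers from phase transitions*, FOCS 2008.

[AW] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[BSZ] G. Ben Arous, E. Subag and O. Zeitouni, *Geometry and temperature chaos in mixed spherical spin glasses at low temperature: the perturbative regime*, Comm. Pure Appl. Math. 73 (2020).

[C] W.-K. Chen, *The Aizenman–Sims–Starr scheme and Parisi formula for mixed $p$-spin spherical models*, Electron. J. Probab. 18 (2013).

[CS] W.-K. Chen and A. Sen, *Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models*, Comm. Math. Phys. 350 (2017).

[DS] A. Dembo and E. Subag, *Disordered Gibbs measures and Gaussian conditioning*, arXiv:2409.19453.

[HS] B. Huang and M. Sellke, *A constructive proof of the spherical Parisi formula*, arXiv:2311.15495.

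[J] A. Jagannath, *Approximate ultrametricity for random measures and applications to spin glasses*, Comm. Pure Appl. Math. 70 (2017).

[JT] A. Jagannath and I. Tobasco, *Low temperature asymptotics of spherical mean field spin glasses*, Comm. Math. Phys. 352 (2017).

[M] B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).

[P] D. Panchenko, *The Parisi ultrametricity conjecture*, Ann. of Math. 177 (2013).

[Q] *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103.

[S1] E. Subag, *The geometry of the Gibbs measure of pure spherical spin glasses*, Invent. Math. 210 (2017).

[S2] E. Subag, *Free energy landscapes in spherical spin glasses*, Duke Math. J. 173 (2024).

[Ta1] M. Talagrand, *Free energy of the spherical mean field model*, Probab. Theory Related Fields 134 (2006).

[Ta2] M. Talagrand, *Construction of pure states in mean field models for spin glasses*, Probab. Theory Related Fields 148 (2010).
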